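\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\newcommand{\dlog}{d\!\log}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title[Mirrors in complexity two]{Mirrors of Toric Fano Manifolds in Complexity Two}
\author{Claude}
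\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laurent polynomials birationally equivalent to the superpotential of $\P^2$ are its iterated mutations. We extend this classification to all toric Fano manifolds, of any dimension, for changes of variable of complexity two. That is, if a volume preserving birational map fixes all but two coordinates of the torus and takes the superpotential to a Laurent polynomial, then this polynomial is an iterated mutation of the superpotential. The map itself need not factor into mutations fixing those coordinates, as we show for $\P^3$. With no restriction on the map we show that the mutation graph is regular; for $\P^3$ its valency is $22$. The classification for unrestricted maps remains open in dimension three and higher.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Mirror symmetry attaches to a Fano manifold $X$ of dimension $n$ a variety carrying a volume form and a regular function, the superpotential. Each torus chart on this variety turns the superpotential into a Laurent polynomial, whose Newton polytope is expected to describe a toric degeneration of $X$. When $X$ is toric one such polynomial is known from the outset, namely
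\[
W=\sum_{v} c_v z^v,\qquad c_v\in\C^\star,
\]
where $v$ runs over the primitive generators of the rays of the fan of $X$. We write $P$ for the convex hull of these generators.

Let $\Omega=\dlog z_1\wedge\dots\wedge\dlog z_n$. We call a birational map $\varphi$ of $(\C^\star)^n$ \emph{volume preserving} if $\varphi^\star\Omega=\pm\Omega$. If moreover $\varphi^\star W$ is a Laurent polynomial, we call it a \emph{mirror} of $X$. The simplest such maps are the \emph{mutations} of \cite{ACGK}: the substitutions
\[
z^q\longmapsto z^qF^{\langle m,q\rangle},
\]
where $m$ is a primitive covector and $F$ is a non-zero Laurent polynomial supported on $m^\perp$. In a sequence of mutations we always require every intermediate function to be a Laurent polynomial.

For $\P^2$ there are no other mirrors. The mutations of $x+y+1/xy$ form a trivalent tree labelled by Markov triples, which matches the list of toric degenerations found by Hacking--Prokhorov \cite{HP}. Prince \cite{Prince} showed that the Gross--Siebert algorithm produces this whole tree, with one triangular chamber and one tropical superpotential for each vertex. The programme of classifying Fano manifolds through their mirrors \cite{CCGGK,CKPT} relies on the expectation that the mirrors of any Fano manifold form a single mutation class; see also \cite[Conjecture~21]{KP}. In dimension two this is understood by work of Blanc \cite{Blanc}, Kasprzyk--Nill--Prince \cite{KNP}, Hacking--Keating \cite{HK} and Lutz \cite{Lutz}. In higher dimensions the evidence is largely experimental; we refer to Corti \cite{Corti} for a survey.

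Our main result confirms the expectation for every toric Fano manifold, for those mirrors which retain all but two of the original coordinates.

\begin{thm}
\label{thm:main}
Let $X$ be a toric Fano manifold of dimension $n\ge2$, and let $\pi\colon(\C^\star)^n\to(\C^\star)^{n-2}$ be any surjective homomorphism with connected kernel. Let $\varphi$ be a volume preserving birational map with $\pi\circ\varphi=\pi$. If $\varphi^\star W$ is a Laurent polynomial, then it is obtained from $W$ by a sequence of mutations and automorphisms of the variety $(\C^\star)^n$, all of which commute with $\pi$.
\end{thm}

The map $\pi$ is dual to a subtorus acting on $X$ with complexity two. The pencils of toric varieties which Ilten \cite{Ilten} attaches to mutations commuting with $\pi$ are equivariant for this subtorus. Thus Theorem~\ref{thm:main} is the mirror form of an equivariant Hacking--Prokhorov theorem. For $n=2$ the condition on $\varphi$ is empty.

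The trivalence of the Markov tree extends to higher dimensions with no condition on $\varphi$. Call a mutation \emph{elementary} if $F$ is a positive power of an irreducible polynomial, and count such mutations up to multiplying $F$ by a unit.

\begin{thm}
\label{thm:valency}
All mirrors of a toric Fano manifold admit the same number of elementary mutations. This is the number of lattice points on the boundary of the polar polytope $P^\circ$ which do not lie in the relative interior of a facet. For $\P^n$ it equals
\[
\binom{2n+1}{n}-n^2-n-1,
\]
which is $3$, $22$ and $105$ for $n=2$, $3$ and $4$.
\end{thm}

Theorem~\ref{thm:valency} is a short consequence of Corti's description of the divisors of discrepancy zero over a torus. The substance of the paper is Theorem~\ref{thm:main}, which we deduce from the following result by working over the function field of $(\C^\star)^{n-2}$.

\begin{thm}
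\label{thm:field}
Let $k$ be a field of characteristic zero and let $f\in k[x^{\pm1},y^{\pm1}]$. Assume that the Newton polygon of $f$ contains the origin in its interior, and that for each edge the sum of the terms of $f$ on that edge is irreducible in $k[x^{\pm1},y^{\pm1}]$. If $\varphi$ is a volume preserving birational map over $k$ and $\varphi^\star f$ is a Laurent polynomial, then $\varphi^\star f$ is obtained from $f$ by mutations over $k$ and a $k$-algebra automorphism of $k[x^{\pm1},y^{\pm1}]$.
\end{thm}

Over $\C$ the theorem of Hacking--Keating gives more: the map $\varphi$ itself factors into mutations. That statement does not descend to other fields, so Theorem~\ref{thm:field} cannot be obtained by Galois descent from it. Indeed in \S\ref{sec:example} we exhibit a projection $\pi$ for $\P^3$ whose torus charts fall into infinitely many classes under mutations commuting with $\pi$. This is related to the cluster variety with two inequivalent cluster structures found by Zhou \cite{Zhou}. What Theorem~\ref{thm:main} asserts is that every class of charts carries the same Laurent polynomials.

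The proof has two steps. In \S\ref{sec:descent} we attach to a chart and a divisor class a convex polygon, its chamber. We then prove that two charts sharing a suitable class are related by mutations. The argument is of Noether--Fano type, with a count of lattice points playing the role of the largest entry in a Markov triple. In \S\ref{sec:elliptic} we move any chart, by a symmetry of the superpotential, until it shares a class with the original one. The symmetries are translations and involutions of a genus one fibration.

\begin{remark}
We do not remove the hypothesis $\pi\circ\varphi=\pi$, and so we leave open whether all mirrors of $\P^3$ are mutation equivalent. Remark~\ref{rem:three} explains where the argument stops. Our results concern Laurent polynomials: we do not prove that every equivariant toric degeneration of $X$ arises from a mirror.
\end{remark}

\section{Charts and mutation}
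\label{sec:charts}

We collect some facts on torus charts, following Gross--Hacking--Keel \cite{GHK} and Corti \cite[\S2]{Corti}. We include proofs because our ground field is not algebraically closed.

Fix a field $k$ of characteristic zero and a Laurent polynomial $f\in k[z_1^{\pm1},\dots,z_n^{\pm1}]$ whose Newton polytope contains the origin in its interior. Let $K=k(z_1,\dots,z_n)$ and $\omega=\dlog z_1\wedge\dots\wedge\dlog z_n$.

\begin{definition}
A \emph{chart} is a torus $T=\Spec k[x_1^{\pm1},\dots,x_n^{\pm1}]$, where $x_1,\dots,x_n$ generate the field $K$, such that $f\in k[T]$ and $\omega=\pm\dlog x_1\wedge\dots\wedge\dlog x_n$. Two charts are equal if their coordinate rings are equal as subrings of $K$. We write $T_0$ for the chart with coordinates $z_1,\dots,z_n$.
\end{definition}

The Laurent polynomials $\varphi^\star f$, for volume preserving $\varphi$, are exactly the expressions of $f$ in the coordinates of charts.

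Given a chart $T$ with chosen coordinates, let $N$ be its lattice of exponents and $M$ the dual lattice, and write $z^q$ for the monomial with exponent $q\in N$. Each $m\in M$ defines a \emph{monomial valuation} of $K$: for $g\in k[T]$, the value $m(g)$ is the minimum of $m$ on the Newton polytope of $g$. The primitive $m$ give precisely the divisorial valuations along which $\omega$ has a pole. Hence \emph{the set of monomial valuations does not depend on the chart}.

Let $\cE$ be the set of divisorial valuations $E$ of $K/k$, normalised to have value group $\Z$, such that
\[
\ord_E\omega=0\qquad\text{and}\qquad E(f)\ge0.
\]
Every prime divisor of a chart $T$ belongs to $\cE$. We call the other elements of $\cE$ the \emph{missing divisors} of $T$, and denote the set of these by $B(T)$. Since $k[T]$ is the intersection of the valuation rings of its prime divisors, $B(T)$ determines $T$. The \emph{weight} of $E$ in $T$ is the covector $m_E\in M$ given by $q\mapsto E(z^q)$.

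Let $m\in M$ be primitive, let $x$ be a monomial with $m(x)=1$, and let $F\in k[m^\perp]$ be irreducible. For $j\in\Z$ define a divisorial valuation by
\begin{equation}
\label{eq:valuation}
E_{m,F,j}\Big(\sum_a g_ax^a\Big)=\min_a\,(ja+\ord_Fg_a),\qquad g_a\in k[m^\perp].
\end{equation}
Its weight is $jm$, and $E_{m,F,0}$ is the prime divisor $\{F=0\}$ of $T$. We call $F$ its \emph{factor}.

\begin{lem}[cf.\ {\cite[\S2]{Corti}}]
\label{lem:missing}
The divisorial valuations $E$ with $\ord_E\omega=0$ which are not prime divisors of $T$ are the $E_{m,F,j}$ with $j\ge1$.
\end{lem}

\begin{proof}
If $m_E=0$ then $E$ has a centre on the smooth variety $T$ and discrepancy zero, so it is a prime divisor of $T$. Otherwise write $m_E=jm$ with $m$ primitive and $j\ge1$. Then $E$ has a centre on $\Spec k[m^\perp][x]$, contained in $\{x=0\}$. Its log discrepancy with respect to the boundary $\{x=0\}$ is $1+\ord_E\omega=1$. In particular the centre has codimension $c\ge2$.

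Choose regular parameters $x,u_2,\dots,u_c$ at its generic point. The divisor $xu_2\cdots u_c=0$ is log canonical there, so $1\ge\sum_iE(u_i)\ge c-1$. Thus $c=2$, we may take $u_2=F$ irreducible in $k[m^\perp]$, and $E(F)=1$. Now $E$ is a log canonical place of $\{xF=0\}$, so it is the valuation which is monomial in $(x,F)$ with weights $(j,1)$. This is \eqref{eq:valuation}. Conversely, that valuation has log discrepancy $(j+1)-j=1$.
\end{proof}

Put $x^\star=xF^{-j}$. If $f=\sum f_ax^a$ then $f=\sum f_aF^{ja}(x^\star)^a$. So
\[
T^\star=\Spec k[m^\perp][(x^\star)^{\pm1}]
\]
is a chart if and only if $E_{m,F,j}(f)\ge0$, that is, if and only if $E=E_{m,F,j}$ lies in $B(T)$. We call $T^\star$ the \emph{mutation of $T$ at $E$}. Its prime divisors are those of $T$, with $\{F=0\}$ replaced by $E$. Thus $B(T)$ is in bijection with the set of elementary mutations of the Laurent polynomial $f|_T$. We call two charts \emph{equivalent} if they are joined by a sequence of such mutations.

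\begin{lem}
\label{lem:count}
The set $B(T)$ is finite, and its cardinality does not depend on $T$.
\end{lem}

\begin{proof}
Suppose $E_{m,F,j}\in B(T_0)$, and put $h=-m(f)\ge1$. Then $F^{jh}$ divides the sum of the terms of $f$ on the face where $m$ is minimal. This leaves finitely many $F$ and bounds $jh$, so $jm$ lies in a fixed dilate of the polar polytope. Hence $B(T_0)$ is finite.

Let $U$ be a common affine open subset of two charts $T$ and $T'$. It is the complement of $a$ prime divisors in $T$, and of $a'$ prime divisors in $T'$. As $k[T]$ and $k[T']$ are factorial, the rank of $k[U]^\times/k^\times$ equals both $n+a$ and $n+a'$. Counting the elements of $\cE$ which are not prime divisors of $U$ gives $|B(T)|+a=|B(T')|+a'$.
\end{proof}

\section{Chambers and descent}
\label{sec:descent}

From now until \S\ref{sec:proof} we take $n=2$. By a \emph{divisor} we mean a finite sum $L=\sum_{E\in\cE}L_EE$ with integer coefficients, and for $g\in K^\times$ we put $\dv g=\sum_{E\in\cE}E(g)E$. Let $\Lambda$ be the group of divisors modulo the divisors $\dv g$. For any chart $T$, the group $\Lambda$ is generated by $B(T)$ subject to the relations
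\begin{equation}
\label{eq:relations}
\sum_{E\in B(T)}\langle m_E,q\rangle E=0,\qquad q\in N.
\end{equation}

Fix an effective divisor $L$. Given a chart $T$, choose an equation $u\in k[T]$ for the restriction of $L$ to $T$. For $E\in B(T)$ define an affine function on $N_\R$ by
\[
\ell_E(q)=\langle m_E,q\rangle+L_E-E(u).
\]
If $r$ is a positive integer and $rq\in N$, then
\begin{equation}
\label{eq:section}
rL+\dv(z^{rq}/u^r)=\sum_{E\in B(T)}r\,\ell_E(q)E.
\end{equation}

\begin{definition}
The \emph{chamber} of $T$ is
\[
C_T(L)=\{q\in N_\R:\ell_E(q)\ge0\text{ for all }E\in B(T)\}.
\]
We write $Q_T$ for the Newton polygon of $u$, and $\nu(T)$ for its number of lattice points. A missing divisor $E$ is \emph{active} if $\ell_E$ vanishes at some point of $C_T(L)$.
\end{definition}

A different choice of $u$ translates $C_T(L)$ and $Q_T$ by the same vector. By \eqref{eq:relations} and \eqref{eq:section}, the chamber is non-empty if and only if the class of $L$ in $\Lambda_\R$ is a non-negative combination of the elements of $B(T)$.

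\begin{remark}
For $f=x+y+1/xy$ and its mutations, the three weights are the edge normals of the Newton triangle of $f|_T$. A two-dimensional chamber is therefore a rescaled copy of that triangle, as are the chambers of \cite{Prince}.
\end{remark}

\begin{lem}
\label{lem:step}
Let $T^\star$ be the mutation of $T$ at $E$.
\begin{enumerate}
\item If $E$ is active then $C_{T^\star}(L)$ is non-empty.
\item The integer $\nu(T^\star)-\nu(T)$ has the same sign as $\min_{Q_T}\ell_E+\max_{Q_T}\ell_E$.
\end{enumerate}
\end{lem}

\begin{proof}
If $q\in C_T(L)$ and $\ell_E(q)=0$, then the class of $L$ is a non-negative combination of $B(T)\setminus\{E\}$. This set is contained in $B(T^\star)$, which proves (1).

Write $E=E_{m,F,j}$. Choose coordinates $x,y$ such that $m$ is the degree in $x$, and normalise $F$ to be a polynomial in $y$ of degree $d\ge1$ with $F(0)\ne0$. Put $c=L_E-E(u)$. On the line of exponents with $x$-degree $a$, the function $\ell_E$ takes the value $\ell_E(a)=ja+c$. If $u=\sum u_a(y)x^a$, then an equation for $L$ on $T^\star$ is
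\[
uF^c=\sum_au_a(y)F^{\ell_E(a)}(x^\star)^a.
\]
In each non-zero coefficient the lowest power of $y$ is unchanged, and the highest is raised by $d\,\ell_E(a)$. Since $\ell_E$ is affine, $Q_{T^\star}$ has the same lower boundary as $Q_T$, and its upper boundary is obtained by adding $d\,\ell_E$ to that of $Q_T$. Therefore
\[
\nu(T^\star)-\nu(T)=d\sum_a\ell_E(a),
\]
where $a$ runs over all integers in the interval $m(Q_T)$. The summands form an arithmetic progression, which proves (2).
\end{proof}

\begin{prop}
\label{prop:descent}
Let $T'$ be a chart, and let $L$ be an effective divisor whose support is exactly $B(T')$. If $T$ is a chart with $C_T(L)\ne\varnothing$, then $T'$ is obtained from $T$ by a sequence of mutations at active divisors.
\end{prop}

\begin{proof}
As long as possible, mutate at an active divisor so as to decrease $\nu$. The chamber remains non-empty by Lemma~\ref{lem:step}(1), and the process stops. By Lemma~\ref{lem:step}(2) we may therefore assume that
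\begin{equation}
\label{eq:minimal}
\min_{Q_T}\ell_E+\max_{Q_T}\ell_E\ge0\qquad\text{for every active }E.
\end{equation}
We show that $T=T'$.

We first claim that $Q_T$ meets $C=C_T(L)$. If not, there is $\beta\in M_\R$ with $\max_{Q_T}\beta<\inf_C\beta$. As $C$ is a polyhedron the infimum is attained, say at $q_0$, and $\beta$ is a non-negative combination of the weights $m_E$ with $\ell_E(q_0)=0$. Since $M$ has rank two, two of them suffice: $\beta=\beta_1m_{E_1}+\beta_2m_{E_2}$ with $\beta_1,\beta_2\ge0$. Then
\[
\beta_1\ell_{E_1}+\beta_2\ell_{E_2}=\beta-\beta(q_0)<0\qquad\text{on }Q_T.
\]
Let $q_i\in Q_T$ maximise $\ell_{E_i}$. By \eqref{eq:minimal}, both $\ell_{E_1}$ and $\ell_{E_2}$ are non-negative at the point $(q_1+q_2)/2$ of $Q_T$. This contradiction proves the claim.

Choose a rational point $q\in Q_T\cap C$ and a positive integer $r$ with $rq\in N$, and put $s=z^{rq}/u^r$. Since $q\in C$, equation \eqref{eq:section} shows that $rL+\dv s$ is effective. No prime divisor of $T'$ occurs in $L$, so $s\in k[T']$. Since $q\in Q_T$, every monomial valuation is non-negative on $s$. These are also the monomial valuations of $T'$, so the Newton polygon of $s$ in the chart $T'$ is the origin, and $s$ is constant.

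Now \eqref{eq:section} shows that $L$ is supported on $B(T)$, so $B(T')\subseteq B(T)$. By Lemma~\ref{lem:count} these sets are equal, and hence $T=T'$.
\end{proof}

\begin{remark}
\label{rem:three}
In dimension three the covector $\beta$ may need three weights. Condition \eqref{eq:minimal} does not make three functions $\ell_{E_i}$ non-negative at the barycentre of $q_1,q_2,q_3$. This is the main obstacle to treating maps of higher complexity.
\end{remark}

\section{The elliptic surface of a reflexive polygon}
\label{sec:elliptic}

In this section $f$ satisfies the hypotheses of Theorem~\ref{thm:field}, and $\Delta$ is its Newton polygon. If $E_{m,F,j}\in B(T_0)$ and $h=-m(f)$, then $F^{jh}$ divides the sum of the terms of $f$ on the face of $\Delta$ where $m$ is minimal. That face is therefore an edge, $j=h=1$, and $F$ is the edge polynomial up to a unit. Thus $B(T_0)$ has one element for each edge of $\Delta$ at lattice distance one from the origin, and its weight is the primitive inner normal of that edge.

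Assume for the rest of the section that $\Delta$ is reflexive. Let $d_1,\dots,d_e$ be the lattice lengths of its edges in cyclic order, and let $E_1,\dots,E_e$ be the corresponding missing divisors.

Let $Z$ be the smooth toric surface whose rays pass through the boundary lattice points of $\Delta^\circ$. The function $f$ defines an anticanonical pencil on $Z$, whose member at infinity is the reduced toric boundary. Every other member meets the boundary transversally, in one closed point of degree $d_i$ for each edge, and nowhere else. Blowing up these points gives a morphism $f\colon Y\to\P^1$ with anticanonical fibres. This is a relatively minimal genus one fibration, and the divisor of $\omega$ is minus the fibre at infinity. We refer to \cite{Miranda} for the standard facts on such fibrations used below.

Put $Y^\circ=f^{-1}(\A^1)$, and let $C$ be the generic fibre. The exceptional divisors are $E_1,\dots,E_e$, so $\cE$ is the set of prime divisors of $Y^\circ$ and $\Lambda=\Pic Y^\circ$. Let $\deg\colon\Lambda\to\Z$ be the degree on $C$. Then $\deg E_i=d_i$.

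By a \emph{fibre} we now mean a geometric fibre of $Y^\circ\to\A^1$ over a closed point. A fibre maps isomorphically to a member of the pencil. Each component of that member meets the toric boundary, and the member is smooth there. Hence every fibre is reduced. By Kodaira's classification a reducible fibre has type $I_r$, $III$ or $IV$. Its components $\Theta_i$ can therefore be indexed by $i\in\Z/r$ so that
\begin{equation}
\label{eq:cycle}
\sum_ii\,(V\cdot\Theta_i)\equiv0\pmod r
\end{equation}
for every integral divisor $V$ supported on the fibre.

Consider the affine space and the polytope
\[
\cA=\{\lambda\in\Lambda_\R:\deg\lambda=1\},\qquad\Pi=\conv\{E_1/d_1,\dots,E_e/d_e\}\subset\cA.
\]
The dimension of $\cA$ is $e-3$. For an effective divisor $L$ of positive degree, $C_{T_0}(L)$ is non-empty if and only if $L/\deg L\in\Pi$. Let $\Gamma$ be the group of affine transformations of $\cA$ of the two forms
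\[
\lambda\mapsto\lambda+A\quad(A\in\Lambda,\ \deg A=0),\qquad
\lambda\mapsto A-\lambda\quad(A\in\Lambda,\ \deg A=2).
\]

\begin{lem}
\label{lem:cover}
The images of $\Pi$ under $\Gamma$ cover $\cA$.
\end{lem}

\begin{proof}
The normals of two adjacent edges are linearly independent. By \eqref{eq:relations}, the points $E_i/d_i$ attached to the remaining $e-2$ edges thus form an affine basis of $\cA$. We use the list of the sixteen reflexive polygons \cite{PRV}. For the five triangles, $\cA$ is a point.

The seven quadrilaterals have edge lengths $(1,1,1,1)$, which occurs twice, and
\[
(1,1,1,2),\quad(1,1,2,2),\quad(1,1,2,3),\quad(2,2,2,2),\quad(1,2,3,2).
\]
In each case $d_1,d_2\le2$. So for $i=1,2$ the reflection $\lambda\mapsto(2/d_i)E_i-\lambda$ in the point $E_i/d_i$ belongs to $\Gamma$. These two points of the line $\cA$ are distinct, and the segment joining them is a fundamental domain for the group which the two reflections generate.

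The three pentagons have edge lengths $(1,1,1,1,1)$, $(1,1,1,1,2)$ and $(1,1,1,2,2)$. So $\Pi$ contains the non-degenerate triangle with vertices $E_1,E_2,E_3$. This triangle and its image under $\lambda\mapsto E_1+E_2-\lambda$ form a parallelogram. The translates of the parallelogram by the lattice spanned by $E_1-E_3$ and $E_2-E_3$ cover $\cA$.

The hexagon has all $d_i=1$, and its normals are $(1,0)$, $(1,1)$, $(0,1)$ followed by their negatives. The relations \eqref{eq:relations} say that the classes $E_1-E_4$, $E_5-E_2$ and $E_3-E_6$ are equal; call this class $V$. Hence $\Pi$ is the prism $\conv\{E_2,E_4,E_6\}+[0,1]V$. This prism and its image under $\lambda\mapsto E_4+E_5-\lambda$ form the parallelepiped at $E_6$ spanned by $E_2-E_6$, $E_4-E_6$ and $V$. Its translates by the lattice spanned by these vectors cover $\cA$.
\end{proof}

When there are reducible fibres, an element of $\Gamma$ need not be induced by an automorphism. The next lemma shows that the elements we need are.

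\begin{lem}
\label{lem:realise}
Let $\lambda\in\cA$ be a rational class with positive degree on every component of every fibre. Let $\sigma\in\Gamma$ satisfy $\sigma\lambda\in\Pi$. Then there is an automorphism $\gamma$ of $Y^\circ$ over $\A^1$ such that $\gamma^\star\omega=\pm\omega$ and $\gamma_\star\lambda=\sigma\lambda$.
\end{lem}

\begin{proof}
Write $\sigma\lambda=A+\epsilon\lambda$ with $\epsilon=\pm1$. Let $\gamma$ be the automorphism of $C$ sending a point $p$ to the unique point linearly equivalent to $A|_C+\epsilon p$. It extends to $Y^\circ$ by relative minimality. It multiplies the regular differential of $C$ by $\epsilon$, so $\gamma^\star\omega=\epsilon\omega$. By construction $\gamma_\star\lambda$ and $\sigma\lambda$ have the same image in $\Pic C\otimes\Q$.

Let $\Theta$ be a component of a reducible fibre. The fibre is reduced and no $E_i$ has a component in a fibre, so
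\[
0<\lambda\cdot\Theta<1\qquad\text{and}\qquad0\le\sigma\lambda\cdot\Theta\le1.
\]
As $A\cdot\Theta$ is an integer, it equals $0$ if $\epsilon=1$, and it equals $1$ if $\epsilon=-1$. In the second case $\deg A=2$, so the fibre has exactly two components.

Extend scalars to $\bar k$ and pass to the completed local ring of the base at this fibre. Choose a section $S$ through a general point of $\Theta$. The divisor $\gamma(S)-\epsilon S-A$ is trivial on the generic fibre, so it is linearly equivalent to a divisor $V$ supported on the closed fibre. Apply \eqref{eq:cycle} to $V$. If $\epsilon=1$ we find that $\gamma(S)$ and $S$ meet the same component. If $\epsilon=-1$ we find that they meet different components. So $\gamma$ preserves every component in the first case, and exchanges the two components in the second. Accordingly
\[
\gamma_\star\lambda\cdot\Theta=\lambda\cdot\Theta\quad(\epsilon=1),\qquad
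\gamma_\star\lambda\cdot\Theta=1-\lambda\cdot\Theta\quad(\epsilon=-1),
\]
and in both cases this equals $\sigma\lambda\cdot\Theta$.

Thus $\gamma_\star\lambda-\sigma\lambda$ is represented by a vertical $\Q$-divisor which has degree zero on all components of all fibres. By Zariski's lemma it is a combination of whole fibres, and these are principal on $Y^\circ$.
\end{proof}

An automorphism $\gamma$ as in Lemma~\ref{lem:realise} preserves $f$, and preserves $\omega$ up to sign. It therefore takes each chart to a chart on which $f$ is given by the same Laurent polynomial.

\begin{prop}
\label{prop:reflexive}
For every chart $T'$ there is an automorphism $\gamma$ of $Y^\circ$ over $\A^1$, with $\gamma^\star\omega=\pm\omega$, such that $\gamma(T')$ is equivalent to $T_0$.
\end{prop}

\begin{proof}
We first check that $T'\dashrightarrow Y^\circ$ is an open immersion. As $f$ is regular on $T'$ and proper on $Y^\circ$, a sequence of blow-ups of $T'$ resolves this map. The form $\omega$ vanishes along each exceptional curve and vanishes nowhere on $Y^\circ$, so each exceptional curve is contracted. Hence the map is a morphism. It is birational, and it is \'etale because $\omega$ is nowhere zero on both sides. So it is an open immersion.

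By a theorem of Goodman \cite{Goodman}, the complement of an affine open subset of a smooth projective surface is the support of an effective ample divisor. Apply this to $T'\subset Y$ over $\bar k$, take the sum of the Galois conjugates, and restrict to $Y^\circ$. We obtain an effective divisor $L$ with support $B(T')$ which has positive degree on every component of every fibre.

Put $\lambda=L/\deg L$. By Lemmas~\ref{lem:cover} and~\ref{lem:realise} there is an automorphism $\gamma$ with $\gamma_\star\lambda\in\Pi$. Then $\gamma_\star L$ has support $B(\gamma(T'))$, and $C_{T_0}(\gamma_\star L)$ is non-empty. Proposition~\ref{prop:descent} completes the proof.
\end{proof}

\section{An example on $\P^3$}
\label{sec:example}

We show that the automorphism in Proposition~\ref{prop:reflexive} cannot be omitted. This section is not used in the proofs of the main theorems. In suitable coordinates $t,x,y$ the superpotential of $\P^3$ is
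\[
f=\frac{ty^2}{x}+\frac{x^2}{ty}+\frac1y+\frac1x.
\]
We regard $f$ as a Laurent polynomial over $k=\C(t)$. Its Newton polygon is a reflexive quadrilateral with irreducible edge polynomials. We label the missing divisors $E_1,\dots,E_4$ so that their weights are $(1,0)$, $(0,1)$, $(-1,-1)$, $(1,1)$. Their degrees are then $(d_1,d_2,d_3,d_4)=(2,2,3,1)$.

\begin{prop}
\label{prop:example}
The charts of $f$ over $\C(t)$ fall into infinitely many equivalence classes.
\end{prop}

\begin{proof}
By \eqref{eq:relations} there is a homomorphism $\delta\colon\Lambda\to\Z$ with values $1,1,1,0$ on $E_1,\dots,E_4$. In every chart $T$ we have $\sum_{E\in B(T)}\delta(E)m_E=0$.

Call a chart \emph{good} if its missing divisors are $E_4$ and three others $G_1,G_2,G_3$ with the following properties. The factor of $G_i$ has degree $d_i$, its weight $m_i$ is primitive, the integers $a_i=\delta(G_i)$ are positive, $|\det(m_i,m_j)|=a_l$ whenever $\{i,j,l\}=\{1,2,3\}$, and
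\begin{equation}
\label{eq:markov}
\frac{a_1^2}{2}+\frac{a_2^2}{2}+\frac{a_3^2}{3}-a_1a_2a_3=\frac13.
\end{equation}
The chart $T_0$ is good.

Mutate a good chart at $G_i$, using coordinates $x,y$ as in the proof of Lemma~\ref{lem:step}. The values $G_j(y)$ and $G_l(y)$ are $\pm a_l$ and $\mp a_j$. Applying $\delta$ to $\dv F$ shows that the new missing divisor has $a_i^\star=d_ia_ja_l-a_i$. This is the second root of \eqref{eq:markov} as an equation in $a_i$, and it is positive because
\[
a_ia_i^\star=d_i\Big(\frac{a_j^2}{d_j}+\frac{a_l^2}{d_l}-\frac13\Big)>0.
\]
The weights $m_j$ and $m_l$ change by shears which fix their values on $y$. So they stay primitive and their determinants with the new weight keep their absolute values, and the linear relation between the three weights gives the third determinant. The degree of a factor does not change, since it is the degree over $k$ of the field of constants of the divisor. Hence the mutated chart is good.

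We claim that $\delta\ge0$ on the missing divisors of every chart equivalent to $T_0$. Otherwise let $T'$ be the first chart in some sequence of mutations where this fails. Exactly one element of $B(T')$ has $\delta<0$. As its weight is non-zero, another has $\delta>0$. So there is an effective divisor $L$ with support $B(T')$ and $\delta(L)=0$. The space $\Lambda_\Q$ has dimension two, so the class of $L$ is $cE_4$ with $c=\deg L$. Here $c>0$, since $B(T')$ generates $\Lambda$. In a good chart, $cE_4$ is the only non-negative combination of missing divisors in this class, so the active divisors are $G_1,G_2,G_3$. By Proposition~\ref{prop:descent} the chart $T'$ is good, a contradiction.

Next we check that all fibres are irreducible. At a critical point of $f$ with respect to $x$ and $y$, its four terms take the values $\alpha+\beta$, $\alpha-\beta$, $\alpha+3\beta$, $\alpha-3\beta$, where
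\[
(\alpha^2-\beta^2)(\alpha^2-9\beta^2)=1,\qquad t=\frac{(\alpha+\beta)(\alpha+3\beta)^2}{\alpha-3\beta},\qquad f=4\alpha.
\]
On the four branches at infinity of this quartic curve, $t$ has the orders of $\alpha^{2}$, $\alpha^{-2}$, $\alpha^{6}$ and $\alpha^{-6}$. So $t$ has degree $8$ on the curve, and the map $(\alpha,t)$ is birational onto its image. Hence $f$ has $8$ distinct critical values in $\bar k$. The fibre at infinity is a cycle of four curves and $Y$ has Euler number $12$, so every other singular fibre has Euler number one and is irreducible.

It follows that $\Lambda_\Q$ embeds in $\Pic C\otimes\Q$. Let $\gamma$ be the translation by the degree zero class $A=2E_4-E_1$. Then $\gamma^j_\star E_4=E_4+jA$ in $\Lambda_\Q$, and $\delta$ takes the value $-j$ on this class. By the claim, $\gamma^j(T_0)$ is not equivalent to $T_0$ for any $j\ge1$. Since $\gamma$ preserves equivalence, the charts $\gamma^j(T_0)$ are pairwise inequivalent.
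\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:valency} and \ref{thm:field}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
The polynomial $\varphi^\star f$ is the expression of $f$ in the coordinates of a chart $T'$. It suffices to find a chart equivalent to $T_0$ on which $f$ has the same expression. Recall from \S\ref{sec:elliptic} that the weights of $B(T_0)$ are the inner normals of the edges of $\Delta$ at distance one from the origin.

Suppose first that these weights generate $M_\R$ as a cone. An interior lattice point $q$ of $\Delta$ satisfies $\langle m_E,q\rangle\ge0$ for all $E\in B(T_0)$, so $q=0$. A lattice polygon whose only interior lattice point is the origin is reflexive, and Proposition~\ref{prop:reflexive} gives the result.

Otherwise the weights lie in a closed half-plane. If no two are opposite, they generate a strictly convex cone; put $T=T_0$. If $m$ and $-m$ both occur, choose coordinates with $m=(1,0)$ such that all the other weights have positive second coordinate. Let $T$ be the mutation of $T_0$ at the divisor of weight $m$. In $T$ the new missing divisor has weight $(-1,0)$, and the divisor which had weight $-m$ has weight $(-1,0)$ or $(-2,0)$. The other weights keep their second coordinates. So in both cases the weights of $B(T)$ generate a strictly convex cone.

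There is therefore $q\in N$ with $\langle m_E,q\rangle>0$ for all $E\in B(T)$, and so $C_T(L)$ is non-empty for every $L$. Taking $L=\sum_{E\in B(T')}E$ in Proposition~\ref{prop:descent} shows that $T'$ itself is equivalent to $T_0$.
\end{proof}

We return to a toric Fano manifold $X$. The vertices of any proper face of $P$ form part of a lattice basis. So the sum of the terms of $W$ on a proper face of positive dimension is, in suitable coordinates, a linear form in at least two variables. In particular it is irreducible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose monomial coordinates $t_1,\dots,t_{n-2},x,y$ such that $\pi=(t_1,\dots,t_{n-2})$. Let $R=\C[t_1^{\pm1},\dots,t_{n-2}^{\pm1}]$, and let $k$ be its field of fractions. Over $k$ the Newton polygon of $W$ is a projection of $P$, so it contains the origin in its interior. Each edge polynomial is the sum of the terms of $W$ on a proper face of $P$ of positive dimension. It is irreducible in $R[x^{\pm1},y^{\pm1}]$ and is not a unit in the localisation $k[x^{\pm1},y^{\pm1}]$, so it is irreducible there too.

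The map $\varphi$ is a birational map over $k$ which preserves $\dlog x\wedge\dlog y$ up to sign. By Theorem~\ref{thm:field}, the polynomial $g=\varphi^\star W$ is obtained from $W$ by elementary mutations over $k$, followed by a $k$-algebra automorphism. It remains to clear denominators.

Multiplying a factor $F$ by an element of $k^\times$ does not change the mutated chart. So at each step we may take $F$ to have coprime coefficients in $R$. By Gauss's lemma, a power of $F$ which divides an element of $R[x^{\pm1},y^{\pm1}]$ over $k$ also divides it over $R$. Each step is therefore a mutation of Laurent polynomials in $n$ variables, and commutes with $\pi$. After these steps and a monomial change of $x$ and $y$, we reach a polynomial
\[
W_1=\sum_{q\in\Z^2}b_q\,x^{q_1}y^{q_2},\qquad b_q\in R,
\]
such that $g=W_1(\xi x,\eta y)$ for some $\xi,\eta\in k^\times$.

Multiplying $x$ and $y$ by units of $R$ is an automorphism of $(\C^\star)^n$ which commutes with $\pi$. So we may assume that
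\[
\xi^{q_1}\eta^{q_2}=\prod_{i=1}^sp_i^{\langle m_i,q\rangle},
\]
where the $p_i\in R$ are pairwise non-associate primes and the $m_i$ are non-zero integral covectors. As $g$ has coefficients in $R$, we have $\ord_{p_i}b_q+\langle m_i,q\rangle\ge0$ for all $i$ and $q$. Hence for each $l\le s$ the function
\[
\sum_qb_q\prod_{i\le l}p_i^{\langle m_i,q\rangle}\,x^{q_1}y^{q_2}
\]
is a Laurent polynomial in $n$ variables. Consecutive members of this sequence differ by a mutation whose factor is a power of $p_l$, and this mutation commutes with $\pi$. The sequence begins with $W_1$ and ends with $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valency}]
Apply \S\ref{sec:charts} with $k=\C$ and $f=W$. Each mirror is the expression of $W$ in a chart $T$, and its elementary mutations correspond to the elements of $B(T)$. By Lemma~\ref{lem:count} it suffices to count $B(T_0)$.

Since the face polynomials of $W$ are units or irreducible, $E_{m,F,j}$ is missing from $T_0$ exactly when $j=1$, $m(W)=-1$, the face of $P$ on which $m$ is minimal has positive dimension, and $F$ is the polynomial of that face up to a unit. Such $m$ are the boundary lattice points of $P^\circ$ which do not lie in the relative interior of a facet.

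For $\P^n$, with ray generators $v_0,\dots,v_n$, the map $m\mapsto(\langle m,v_i\rangle+1)_i$ identifies the lattice points of $P^\circ$ with the monomials of degree $n+1$ in $n+1$ variables. We must count those which omit at least two variables. There are $\binom{2n+1}{n}$ monomials in all; one omits no variable, and $n(n+1)$ omit exactly one.
\end{proof}

\end{document}
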